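\documentclass{article}
\usepackage{latexsym,amsmath}
\begin{document}

\title{The reduced $G_{2}$ boundary value problem and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\newcommand{\bR}{{\bf R}}
\newcommand{\oU}{\overline{U}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Tr}{{\rm Tr}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

In \cite{kn:D}, Donaldson reduces a boundary value problem for $G_{2}$-structures, by symmetry, to a variational problem for matrix-valued functions on a domain in $\bR^{3}$. His existence theorem \cite[Proposition 7]{kn:D} says that, on a strictly convex domain with the ``primary invariant'' prescribed on the boundary, the volume functional has exactly one critical point and that this is a maximum. The substance of the proof lies in a theorem quoted from Caffarelli, Nirenberg and Spruck \cite{kn:CNS}: the Dirichlet problem for the Monge-Amp\`ere equation can be solved smoothly up to the boundary. The hard part of that theorem is the passage from a bound on the Hessian to a H\"older estimate for it. This is done either through a logarithmic modulus of continuity, as in \cite{kn:CNS}, or through the Evans-Krylov theorem and Krylov's boundary Harnack inequality (see the survey \cite{kn:M}).

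In this article we prove Donaldson's theorem assuming only the maximum principle and linear Schauder theory. The hard step is replaced by a short comparison argument in a half-space, with one explicit barrier. Section 1 reduces the theorem to the Dirichlet problem. Section 2 moves the required estimates to the boundary, by classical calculations which we give in full, and Section 3 contains the half-space argument. In Section 4 we recover Donaldson's duality theorem and compare the proof with earlier ones.

\section{The variational problem}

The geometric case is $n=3$, but we work in any dimension $n\geq 2$. Let $U\subset\bR^{n}$ be a bounded domain with smooth boundary $\Sigma$ and outward unit normal $\nu$. Functions on $U$ are smooth up to the boundary unless we say otherwise. Subscripts on functions denote derivatives and repeated indices are summed. We call $U$ {\it strictly convex} if it is convex and the principal curvatures of $\Sigma$ are positive. This is the hypothesis of \cite{kn:CNS} used in \cite{kn:D}.

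Given a positive function $H$ on $\Sigma$, let ${\cal C}_{H}$ be the set of positive definite symmetric matrix-valued functions $\sigma=(\sigma^{ij})$ on $\oU$ with
\begin{equation}\label{constraints}
\partial_{i}\partial_{j}\sigma^{ij}=0\ \ {\rm in}\ U,\qquad \sigma^{ij}\nu_{i}\nu_{j}=H\ \ {\rm on}\ \Sigma .
\end{equation}
When $n=3$, the first equation says that the $G_{2}$-structure described by $\sigma$ is closed. The second prescribes its primary invariant, which we identify with a function using the area form of $\Sigma$. The volume functional is
$$ \Vol(\sigma)=\int_{U}(\det\sigma)^{1/n}. $$
Our goal is the following statement.

\begin{prop}[Donaldson]\label{main}
Let $U$ be strictly convex and $H>0$. Then $\Vol$ has exactly one critical point on ${\cal C}_{H}$, and it attains its absolute maximum there.
\end{prop}

Write $MA(U)$ for the set of functions $u$ on $\oU$ with $D^{2}u>0$ and $\det D^{2}u=1$. For such a function, let $(u^{ij})$ be the inverse of the Hessian and put $\Box f=u^{ij}f_{ij}$. Differentiating the equation once and twice along a constant vector $e$ gives
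\begin{equation}\label{diff}
\Box u_{e}=0,\qquad \Box u_{ee}=u^{ik}u^{jl}u_{eij}u_{ekl}\geq 0 .
\end{equation}
Since $(u^{ij})$ is the cofactor matrix of a Hessian we have $\partial_{i}u^{ij}=0$, and so $\partial_{i}\partial_{j}(Vu^{ij})=\Box V$ for any function $V$.

We use Schauder theory in two standard forms. Fix $0<\alpha<1$.
\begin{itemize}
\item[(S1)] The map $f\mapsto(\Box f,f\vert_{\Sigma})$ is an isomorphism from $C^{2,\alpha}(\oU)$ to $C^{\alpha}(\oU)\times C^{2,\alpha}(\Sigma)$, and smooth data give smooth solutions \cite[Theorems 6.14, 6.19]{kn:GT}.
\item[(S2)] Let $v$ be a convex $C^{2,\alpha}$ solution of $\det D^{2}v=1$ on the part of a closed smooth domain lying in a ball, with smooth values on any portion of the boundary in that ball. Then $v$ is smooth up to the boundary in any smaller concentric ball. Each $C^{m}$ norm there is bounded in terms of the radii, the $C^{2,\alpha}$ norm of $v$, and finitely many derivatives of the boundary and the boundary values.
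\end{itemize}
The second is the usual bootstrap. One flattens the boundary, applies the local linear estimates \cite[Corollaries 6.3, 6.7]{kn:GT} to tangential difference quotients, solves the equation for the second normal derivative, and repeats.

Sections 2 and 3 are devoted to proving the next result, which is the special case of \cite{kn:CNS} that we need.

\begin{prop}\label{dirichlet}
If $U$ is strictly convex then some $u\in MA(U)$ vanishes on $\Sigma$.
\end{prop}

We deduce Proposition \ref{main} from this, using the ingredients of \cite{kn:D}. If $\partial_{i}\partial_{j}\sigma^{ij}=0$, the divergence theorem gives
\begin{equation}\label{green}
\int_{U}\sigma^{ij}f_{ij}=\int_{\Sigma}\nu_{i}\left(\sigma^{ij}f_{j}-f\,\partial_{j}\sigma^{ij}\right).
\end{equation}
Take $f$ to be the function $u$ of Proposition \ref{dirichlet}, so that $f=0$ and $f_{j}=u_{\nu}\nu_{j}$ on $\Sigma$. By the arithmetic-geometric mean inequality, every $\sigma\in{\cal C}_{H}$ satisfies
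\begin{equation}\label{bound}
n\,\Vol(\sigma)\leq\int_{U}\sigma^{ij}u_{ij}=\int_{\Sigma}Hu_{\nu},
\end{equation}
with equality precisely when $\sigma^{ij}=Vu^{ij}$ for some function $V$. For $\sigma$ of this form the constraints (\ref{constraints}) read
\begin{equation}\label{V}
\Box V=0\ \ {\rm in}\ U,\qquad V=H/(u^{ij}\nu_{i}\nu_{j})\ \ {\rm on}\ \Sigma .
\end{equation}
This problem has exactly one solution by (S1), and the solution is positive by the maximum principle. The right hand side of (\ref{bound}) is independent of $\sigma$, so $\Vol$ has exactly one maximiser. Finally, $\Vol$ is concave and ${\cal C}_{H}$ is an open convex subset of an affine space, so critical points and maximisers are the same. This proves Proposition \ref{main}.

\section{Reduction to the boundary}

We solve the Dirichlet problem by varying the boundary values, keeping the domain and the equation fixed. Consider, for $0\leq s\leq 1$, the problem
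\begin{equation}\label{path}
u\in MA(U),\qquad u=\phi\ \ {\rm on}\ \Sigma,\qquad {\rm where}\ \phi=s\vert x\vert^{2}/2 .
\end{equation}
For $s=1$ it is solved by $\vert x\vert^{2}/2$, and we want to reach $s=0$. By (S1), the implicit function theorem applies to $u\mapsto(\det D^{2}u,u\vert_{\Sigma})$, and the nearby solutions it produces are smooth by (S2). So the set of $s$ for which (\ref{path}) is solvable is open. By (S2) and the Arzel\`a-Ascoli theorem, it is also closed once we have a uniform $C^{3}$ bound. In this section $u$ is a solution of (\ref{path}), and $C$ denotes constants independent of $u$ and $s$.

Strict convexity provides a defining function $\rho$, negative in $U$, with $\rho=0$ and $d\rho\neq0$ on $\Sigma$, such that
$$ aI\leq D^{2}\rho\leq I $$
for some $a>0$. (Place the origin in $U$ and let $p$ be the Minkowski functional of $U$. Take a small multiple of a regularised maximum of $p^{2}-1$ and $\epsilon\vert x\vert^{2}-\frac12$, with $\epsilon$ small.)

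\begin{lem}\label{hessian}
We have $\vert u\vert+\vert Du\vert\leq C$ and $C^{-1}I\leq D^{2}u\leq CI$ on $\oU$.
\end{lem}

Since $\det D^{2}u=1$, the traces $\Delta u$ and $\Tr(u^{ij})$ are both at least $n$. Hence
$$ \Delta\left(\phi+(1-s)\rho\right)\leq n\leq\Delta u,\qquad \Box\left(\phi+\rho/a\right)\geq n=\Box u, $$
and by the maximum principle $w=u-\phi$ satisfies $\rho/a\leq w\leq(1-s)\rho$. In particular $dw=\mu\,d\rho$ on $\Sigma$, with $1-s\leq\mu\leq 1/a$. This bounds $u$, and it bounds $Du$ on $\Sigma$ and therefore everywhere, by (\ref{diff}).

Let $\xi$ be a unit vector tangent to $\Sigma$. Differentiating $w=\rho=0$ twice along a curve in $\Sigma$ gives $w_{\xi\xi}=\mu\rho_{\xi\xi}$, so
$$ a\leq u_{\xi\xi}=s+\mu\rho_{\xi\xi}\leq 1+1/a . $$

Next let $T=T^{k}\partial_{k}$ be one of the vector fields $\rho_{p}\partial_{q}-\rho_{q}\partial_{p}$. These are divergence-free and span the tangent spaces of $\Sigma$. By (\ref{diff}),
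$$ \Box(Tu)=2\,\partial_{k}T^{k}+(\Box T^{k})u_{k}=(\Box T^{k})u_{k}. $$
Thus $\vert\Box(Tw)\vert\leq C\,\Tr(u^{ij})\leq (C/a)\Box\rho$. As $Tw$ vanishes on $\Sigma$, the maximum principle gives $\vert Tw\vert\leq (C/a)\vert\rho\vert$. Taking normal derivatives, we get a bound on the mixed derivatives $u_{\xi\nu}$.

If $B$ is the tangential block of $D^{2}u$ and $b$ is the vector of mixed derivatives, the equation says that $u_{\nu\nu}=(\det B)^{-1}+b^{T}B^{-1}b$. So $D^{2}u$ is bounded above on $\Sigma$, and hence on $\oU$ by (\ref{diff}). The lower bound follows since the determinant is $1$.

\

For the third derivatives we use an observation of Calabi \cite{kn:C}. Let $g$ be the Riemannian metric $u_{ij}dx^{i}dx^{j}$.

\begin{lem}\label{calabi}
The function $\vert D^{3}u\vert_{g}$ attains its maximum on $\Sigma$.
\end{lem}

The Levi-Civita connection of $g$ is $\nabla=D+A$, where $D$ is the flat connection and $A_{ijk}=\frac12u_{ijk}$, with indices lowered by $g$. The tensor $A$ is symmetric, and it is trace-free by (\ref{diff}), so the Laplacian of $g$ is $\Box$. The covariant derivative
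$$ \nabla_{l}A_{ijk}=\tfrac12u_{ijkl}-A_{li}^{m}A_{mjk}-A_{lj}^{m}A_{mik}-A_{lk}^{m}A_{mij} $$
is symmetric in all four indices, and hence also trace-free.

Now regard $A$ as a $1$-form with values in self-adjoint endomorphisms, with components $A_{i}$ in an orthonormal frame. We have just seen that $\nabla_{i}A_{j}=\nabla_{j}A_{i}$ and $\nabla_{l}A_{l}=0$. Since $\nabla-A$ is flat, the curvature endomorphisms of $g$ are $R_{ij}=-[A_{i},A_{j}]$, and contracting gives ${\rm Ric}_{ij}=\Tr(A_{i}A_{j})$. Commuting derivatives,
$$ \nabla_{l}\nabla_{l}A_{i}=\nabla_{l}\nabla_{i}A_{l}=[R_{li},A_{l}]+{\rm Ric}_{im}A_{m}. $$
Pairing with $A_{i}$, and noting that $[A_{l},A_{i}]$ is skew, we obtain
$$ \tfrac12\Box\vert A\vert^{2}=\vert\nabla A\vert^{2}+\sum_{i,l}\big\vert[A_{l},A_{i}]\big\vert^{2}+\vert{\rm Ric}\vert^{2}\geq0 . $$
The lemma follows from the maximum principle.

\section{Reduction to a half-space}

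It remains to rule out large third derivatives at the boundary. The model for this is a solution on the half-space $\{(y,t):y\in\bR^{n-1},\ t\geq0\}$.

\begin{prop}\label{liouville}
Let $v$ be a smooth convex solution of $\det D^{2}v=1$ on the closed half-space. If $D^{2}v$ is bounded and $v(y,0)$ is a quadratic polynomial, then $v$ is a quadratic polynomial.
\end{prop}

The operator $\Box=v^{ij}\partial_{i}\partial_{j}$ is uniformly elliptic. The maximum principle holds for subsolutions $f$ which are bounded above on any open subset of a slab $\{0<t<R\}$, and continuous on its closure. Indeed, for large $K$ the function $\beta=\vert y\vert^{2}+K(R^{2}-t^{2})$ is a non-negative supersolution tending to infinity in the slab, so we can apply the ordinary maximum principle to $f-\delta\beta$ and let $\delta\rightarrow0$.

Suppose that $e$ is a unit vector such that $v_{ee}$ takes a constant value $c$ on the boundary. Apply this principle to $v_{ee}-c-Ct/R$ on the whole slab, with $C=\sup v_{ee}$, and let $R\rightarrow\infty$. We find that
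\begin{equation}\label{onesided}
v_{ee}\leq c\quad\mbox{throughout the half-space.}
\end{equation}
This applies to every tangential $e$, and shows that $v_{eet}\leq0$ at $t=0$. In other words, $N(y)=v_{t}(y,0)$ is {\it concave}.

We claim that $N$ is {\it affine}. If not, it has two tangent planes with different slopes. Write these as $\ell+m$ and $\ell-m$, where $\ell,m$ are affine functions of $y$ and $m$ is not constant. Then $N\leq\ell-\vert m\vert$. Put
$$ h=v_{t}-\ell,\qquad r=\sqrt{m^{2}+t^{2}} . $$
We have $\Box h=0$ by (\ref{diff}). Since $v_{tt}$ is bounded and $r\leq\vert m\vert+t$, there is a constant $\Lambda$ such that
\begin{equation}\label{corner}
h+r-\Lambda t\leq0 .
\end{equation}
Use $m,t$ as two members of an affine co-ordinate system. In these co-ordinates the Hessian of $r$ is non-negative with trace $1/r$, while that of $t\log r$ is homogeneous of degree $-1$ in $(m,t)$ and so is $O(1/r)$. By uniform ellipticity we can fix $\epsilon>0$ such that $\Box(r-\epsilon t\log r)\geq0$ for $t>0$. It follows that, for every $R>0$, the function
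$$ f_{R}=h+r-\Lambda t+\epsilon\,t\log(R/r) $$
is a subsolution on $\{t>0,\ r<R\}$. Its last term extends continuously to the closure of this region, vanishes on the boundary, and is at most $\epsilon R$. So by (\ref{corner}) and the maximum principle, $f_{R}\leq0$. But at any fixed point with $t>0$ we have $f_{R}\rightarrow+\infty$ as $R\rightarrow\infty$. This contradiction proves the claim.

The tangential and mixed second derivatives of $v$ are now constant on the boundary, and the equation shows that $v_{tt}$ is constant there too. Thus $D^{2}v$ equals a constant matrix $Q$ on the boundary, and (\ref{onesided}) applies to {\it all} directions $e$. This gives $0<D^{2}v\leq Q$ everywhere. Both matrices have determinant $1$, so $D^{2}v=Q$ and Proposition \ref{liouville} is proved.

\

We can now establish the $C^{3}$ bound for (\ref{path}). Suppose that there is a sequence of solutions $u^{(k)}$ with $\sup\vert D^{3}u^{(k)}\vert\rightarrow\infty$. By Lemma \ref{hessian} their metrics are uniformly equivalent to the Euclidean one. So Lemma \ref{calabi} gives points $z_{k}\in\Sigma$ such that
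$$ M_{k}=\vert D^{3}u^{(k)}(z_{k})\vert\rightarrow\infty,\qquad \vert D^{3}u^{(k)}\vert\leq CM_{k}\ \ {\rm on}\ \oU . $$
Take Euclidean co-ordinates $(y,t)$ centred at $z_{k}$, with the $t$-axis along the inward normal. Let $\ell_{k}$ be the first order Taylor polynomial of $u^{(k)}$ at $z_{k}$ and set
$$ v^{(k)}(y,t)=M_{k}^{2}\,(u^{(k)}-\ell_{k})(y/M_{k},t/M_{k}). $$
These functions solve the Monge-Amp\`ere equation and vanish at the origin together with their gradients. Their second and third derivatives are uniformly bounded, and $\vert D^{3}v^{(k)}(0)\vert=1$.

Near $z_{k}$, write $\Sigma$ as a graph $t=\gamma_{k}(y)$ and let $\psi_{k}(y)$ be the boundary values of $u^{(k)}-\ell_{k}$. Both $\gamma_{k}$ and $\psi_{k}$ vanish at $0$ together with their gradients. Both are bounded in every $C^{m}$ norm on a fixed ball, because on $\Sigma$ the function $u^{(k)}-\ell_{k}$ agrees with a quadratic polynomial having bounded coefficients. Therefore, smoothly on compact sets and along a subsequence, the rescaled boundaries $t=M_{k}\gamma_{k}(y/M_{k})$ converge to $t=0$ and the rescaled boundary values $M_{k}^{2}\psi_{k}(y/M_{k})$ converge to a quadratic form.

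By (S2), a further subsequence of the $v^{(k)}$ converges smoothly up to the boundary, on compact sets, after we flatten the boundaries by subtracting $M_{k}\gamma_{k}(y/M_{k})$ from $t$. The limit $v$ satisfies the hypotheses of Proposition \ref{liouville}, yet $\vert D^{3}v(0)\vert=1$. This contradiction gives the $C^{3}$ bound, and completes the proofs of Propositions \ref{dirichlet} and \ref{main}.

\section{Further remarks}

\subsection{The dual problem}

Donaldson also treats the full boundary data, on a domain which need not be convex. These data form a ``layer current''. After tangential integration by parts, a layer current is a functional
$$ {\cal L}(f)=\int_{\Sigma}\left(Hf_{\nu}+Gf\right),\qquad H>0 . $$
The right hand side of (\ref{green}) is such a functional ${\cal L}_{\sigma}$, with $H=\sigma^{ij}\nu_{i}\nu_{j}$. Let ${\cal S}_{\cal L}$ be the set of $\sigma\in{\cal C}_{H}$ with ${\cal L}_{\sigma}={\cal L}$. For completeness we record the duality theorem \cite[Proposition 6]{kn:D}, with a condensed form of its original proof.

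\begin{prop}
A function $u\in MA(U)$ minimises ${\cal L}$ on $MA(U)$ if and only if $(Vu^{ij})\in{\cal S}_{\cal L}$ for some $V>0$. In that case $(Vu^{ij})$ maximises $\Vol$ on ${\cal S}_{\cal L}$, and so is a critical point.
\end{prop}

For $\sigma\in{\cal S}_{\cal L}$ and $f\in MA(U)$, the argument for (\ref{bound}) gives $n\Vol(\sigma)\leq{\cal L}(f)$, with equality when $\sigma^{ij}=Vf^{ij}$. This proves the ``if'' statement and the last sentence.

Conversely, let $u$ be a minimiser. Define $V$ by (\ref{V}) and put $\sigma^{ij}=Vu^{ij}$. Then $({\cal L}-{\cal L}_{\sigma})(f)=\int_{\Sigma}\Theta f$ for some smooth function $\Theta$. As in Section 2, the implicit function theorem gives a curve in $MA(U)$ through $u$ with boundary values $u+\tau\Theta$. Its derivative $W$ at $\tau=0$ satisfies $\Box W=0$ and $W\vert_{\Sigma}=\Theta$. Now ${\cal L}(W)=0$ by minimality, and ${\cal L}_{\sigma}(W)=\int_{U}V\Box W=0$ by (\ref{green}). Hence $\int_{\Sigma}\Theta^{2}=0$ and $\sigma\in{\cal S}_{\cal L}$.

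\subsection{Connection with earlier proofs}

The maximiser in Section 1 is the one found by Donaldson, and the inequality in (\ref{bound}) also appears in \cite{kn:D}. Its equality case replaces his first variation calculation. It also supplies a step needed for uniqueness, since $(\det\sigma)^{1/n}$ is linear along rays and so is not strictly concave. Lemma \ref{hessian} is a simple case of the boundary estimates of Ivochkina \cite{kn:I} and of \cite{kn:CNS}, and Lemma \ref{calabi} is Calabi's. Obtaining estimates from a Liouville theorem by rescaling is a standard method; see for example \cite{kn:Si}.

The closest precedent for Section 3 is \cite{kn:CNS}. The idea of playing a one-sided bound on third derivatives at the boundary against the bound on the Hessian, by means of a barrier, comes from that paper. There it is carried out quantitatively on the curved domain. It yields a logarithmic modulus of continuity for $D^{2}u$ on the boundary, which must then be propagated inwards and improved. Proposition \ref{liouville} is itself known: it is contained in a theorem of Savin \cite[Theorem 1.2, with $\alpha=0$]{kn:S}, which allows much faster growth and comes out of a substantial boundary regularity theory.

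The simplification here comes from combining these ideas in a different order. Along the path (\ref{path}) the right hand side stays equal to $1$, so Calabi's identity has no error terms and puts the point of rescaling on the boundary. In the limit the one-sided bound becomes exact concavity of $N$, and a single comparison, with $f_{R}$, finishes the argument. No modulus of continuity, interior estimate for the nonlinear equation, Harnack inequality or theory of weak solutions is needed. The price is that the $C^{3}$ bound is obtained by contradiction and is not explicit.

\end{document}
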